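# Differential approach to the boundedness of zero-cycles: geometrically rational threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach differential forms in characteristic $2$ to zero-cycles on twisted double covers. With these forms we show that the boundedness theorems for zero-cycles on geometrically rational surfaces fail for geometrically rational varieties in every dimension at least $3$. One of the examples is a threefold over $\mathbb Q$ which is rational over $\mathbb Q(\sqrt2)$.

## 1. Introduction

The boundedness problem for a smooth projective variety $X$ over a field $k$ asks whether there is an integer $N$ such that the following hold over every extension $K/k$.

* **(E)** Every zero-cycle on $X_K$ of degree at least $N$ is rationally equivalent to an effective one.
* **(G)** The group $\mathrm{CH}_0(X_K)$ is generated by closed points of degree at most $N$.
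* **(C)** If $X_K$ has a zero-cycle of degree $1$, then it has closed points of coprime degrees, all at most $N$.

The subject starts with Coray's theorem on cubic surfaces [Co76] and the work of Colliot-Thélène and Coray on conic bundles [CC79]. In characteristic $0$, Colliot-Thélène [CT20] obtained (C) for all geometrically rational surfaces, and (E) and (G) for those with a rational point.

Voisin [Vo25] recently showed that such bounds fail for Fano hypersurfaces of higher dimension. Her obstructions are differential forms of the kind with which Kollár [Ko95] and Totaro [To16] disproved rationality and stable rationality. This leaves the question whether the theorems on surfaces extend to geometrically *rational* varieties. To our knowledge it has remained open, and we answer it in the negative for all three properties.

The idea is as follows. Let $\Phi=0$ define a surface $Y$ in a rational threefold, let $\pi$ be a uniformizer, and consider the double cover $X$ given by $\pi z^2=\Phi$. A zero-cycle on $X$ determines a zero-cycle modulo $2$ on the reduction of $Y$. In residue characteristic $2$ this is enough to take the trace of a $2$-form, and the rank of the trace bounds the degree of an effective cycle from below. If $Y$ is a double plane, then $X$ becomes rational once $\sqrt\pi$ is adjoined, although $Y$ can be a K3 surface.

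**Theorem A.** *Let $k$ be a field of characteristic $0$ and $\pi\in k$. Assume that either*

1. *$\pi$ is a uniformizer of a discrete valuation on $k$ with residue characteristic $2$, or*
2. *$k=k_0(\pi)$ with $\pi$ transcendental over $k_0$.*

*Then there are a smooth projective threefold $X$ over $k$, which has a $k$-point and is rational over $k(\sqrt\pi)$, and an extension $K/k$ with the following property. For every $n\ge2$, the variety $X_K$ has a closed point of degree $n$ whose class is not in the subgroup of $\mathrm{CH}_0(X_K)$ generated by closed points of smaller degree. In particular, in every positive degree some zero-cycle on $X_K$ is not rationally equivalent to an effective one.*

This covers all finitely generated fields of characteristic $0$, as well as $\mathbb Q_2$ and $\mathbb C(t)$. Over $\mathbb Q$ one can take a smooth projective model of
$$y^2+x_1x_2y-2z^2=x_1+x_1^5x_2+x_2^5 .$$

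**Theorem B.** *There is a smooth projective threefold $X$ over a purely transcendental extension $k$ of $\mathbb Q$, rational over $k(\sqrt2)$, with the following property. For every odd $n$ there is a finitely generated extension $K/k$ such that $X_K$ has a zero-cycle of degree $1$ and the least odd degree of a closed point of $X_K$ is $n$.*

The dimension $3$ is the least possible by [CT20], and products with projective spaces give examples in all higher dimensions. The field $K$ in Theorem A is not finitely generated, although each single $n$ is realized over a finitely generated extension of $k$.

Comparing ranks of $2$-forms goes back to Mumford [Mu69]. Its use in characteristic $2$ to disprove boundedness, applied to generic points of symmetric powers, is due to Voisin [Vo25]. Intersecting cycles with the components of a reducible special fibre is also an established technique, see [EW16, PS23]. What we add is the choice of degeneration: its form is lost under a ramified quadratic extension, so it is compatible with geometric rationality.

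Section 2 constructs the invariant. Section 3 illustrates it on a product of two del Pezzo surfaces, and Section 4 proves the theorems. The required facts on K3 surfaces are collected in Appendix A.

## 2. Differential approach

Let $O$ be a discrete valuation ring with uniformizer $\pi$, residue field $\kappa$ and fraction field $k$ of characteristic $0$. Let $\mathcal B$ be a smooth projective $O$-scheme with geometrically integral fibres and $L$ a line bundle on it. Let $\Phi\in H^0(\mathcal B,L^{2})$ be a section whose zero scheme $\mathcal Y$ is a relative divisor, smooth over $O$. Write $B,Y$ for the generic fibres, $B_0,Y_0$ for the special fibres, and $j\colon Y_0\to B_0$ for the inclusion.

The *twisted double cover* is the subvariety
$$X\colon\quad \pi z^2=\Phi$$
of the total space of $L$ over $B$. It is smooth and projective over $k$. We identify $Y$ with the divisor $z=0$ of $X$.

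For $F/\kappa$, call a zero-cycle on $(Y_0)_F$ *degenerate* if it is supported on $C_F$ for a proper closed subset $C\subset Y_0$. We will use the following condition.

> $(*)$ For every $F/\kappa$, each class in $j^*\mathrm{CH}_1((B_0)_F)$ is represented by a degenerate cycle.

Suppose that $Y_0$ is a geometrically integral surface and that $\omega$ is a nonzero regular $2$-form on $\overline Y_0=Y_0\otimes\bar\kappa$. Let $\omega_i$ be its pull-back under the $i$-th projection of $\overline Y_0^{\,m}$. The *rank* of a $2$-form is the rank of the alternating form it defines at the generic point. Thus
$$\operatorname{rank}\sum_i a_i\omega_i=2\cdot\#\{\,i\mid a_i\neq0\,\}\qquad(a_i\in\bar\kappa).\tag{2.1}$$

For a subgroup $H$ of the symmetric group $S_m$, put $K=k(Y^m)^H$. The projections define $m$ distinct $k(Y^m)$-points of $Y$. Hence each orbit $I\subset\{1,\dots,m\}$ of $H$ defines a closed point $P_I\in Y_K\subset X_K$ of degree $|I|$.

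**Proposition 2.1.** *In this situation, assume that $\kappa$ has characteristic $2$ and that $(*)$ holds. Then there is a homomorphism*
$$\Theta\colon \mathrm{CH}_0(X_K)\to H^0(\overline Y_0^{\,m},\Omega^2)^H$$
*with the following properties.*

1. *$\Theta(P_I)=\sum_{i\in I}\omega_i$ for each orbit $I$.*
2. *If $c$ is effective of degree $d$, then $\Theta(c)$ has rank at most $2d$.*
3. *If the image of a closed point $P$ in $\mathcal B$ lies in a closed subset not containing $Y_0$, then $\Theta(P)=0$.*

The proof rests on two lemmas. The first holds in any dimension and any residue characteristic. We write $Z_0$ for the group of zero-cycles.

**Lemma 2.2.** *There is a homomorphism $\rho\colon Z_0(X)\to Z_0(Y_0)$ with the following properties.*

1. *If $P$ is a closed point of degree $d$, then $\rho(P)$ is effective of degree $d'$ with $d'\le d$ and $d'\equiv d \bmod 2$. Its support lies in the closure of the image of $P$ in $\mathcal B$.*
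2. *If $P$ is the generic fibre of a closed subscheme of $\mathcal Y$ which is finite étale over $O$, then $\rho(P)$ is the special fibre of that subscheme.*
3. *If $c$ is rationally equivalent to zero, then the class of $\rho(c)$ lies in $2\,\mathrm{CH}_0(Y_0)+j^*\mathrm{CH}_1(B_0)$.*

*Proof.* Complete the total space of $L$ to a $\mathbb P^1$-bundle over $\mathcal B$ with fibre coordinates $(e:z)$. Let $\mathcal X$ be the hypersurface
$$e^2\Phi=\pi z^2 .$$
Its generic fibre misses $e=0$, so it equals $X$.

In the chart $e=1$ the equation is $\Phi=\pi z^2$, and in the chart $z=1$ it is $\pi=e^2\Phi$. As $\Phi$ is nonzero modulo $\pi$, the function $\pi$ is a non-zero-divisor in the first chart, and so are $e$ and $\Phi$ in the second. In particular, $\mathcal X$ is flat over $O$.

Define closed subschemes of $\mathcal X$ by
$$D=\{\pi=\Phi=0\},\qquad D'=\{e=0\}.$$
Then $D$ is cut out by $\pi$ in the first chart and by $\Phi$ in the second. So $D$ and $D'$ are effective Cartier divisors, and
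$$\operatorname{div}(\pi)=D+2D'.\tag{2.2}$$
The projection $q\colon D\to Y_0$ is a $\mathbb P^1$-bundle. The projection to $\mathcal B$ identifies $D'$ with $B_0$ and $D\cap D'$ with $Y_0$.

The closure $\overline P\subset\mathcal X$ of a closed point $P$ of degree $d$ is finite and flat of degree $d$ over $O$. It meets $D$ and $D'$ properly, and we set
$$\rho(P)=q_*(D\cdot\overline P).$$
Both $D\cdot\overline P$ and $D'\cdot\overline P$ are effective, and (2.2) gives
$$d=\deg(D\cdot\overline P)+2\deg(D'\cdot\overline P).$$
This proves (1). The subscheme $\mathcal Y=\{z=0\}$ lies in the first chart, where $D$ is the special fibre. This proves (2).

For (3), the closure of $c$ is rationally equivalent on $\mathcal X$ to a combination of integral curves $C$ in the special fibre. Intersection with $D$ respects rational equivalence [Fu98, §§2.6 and 20.1], so it suffices to examine $q_*(D\cdot C)$. If $C\subset D$, then (2.2) gives
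$$D\cdot C=-2\,c_1(\mathcal O(D'))\cap[C]\in2\,\mathrm{CH}_0(D).$$
Otherwise $C\subset D'=B_0$, and $q_*(D\cdot C)=j^*[C]$. ∎

For the second lemma we recall the action of correspondences on Hodge cohomology over a perfect field [CR11, §§1–3]. Let $T$ be a smooth variety and $W$ a smooth projective variety over $\bar\kappa$. A class $\Gamma\in\mathrm{CH}^{\dim W}(T\times W)$ induces a map
$$\Gamma^*\colon H^0(W,\Omega^2)\to H^0(T,\Omega^2).$$
This is additive in $\Gamma$ and compatible with composition, and the graph of a morphism acts by pull-back. In particular, for a morphism $f\colon T'\to T$ of smooth varieties and a morphism $g\colon W\to W'$ of smooth projective varieties,
$$((f\times1)^*\Gamma)^*=f^*\circ\Gamma^*,\qquad((1\times g)_*\Gamma)^*=\Gamma^*\circ g^*.\tag{2.3}$$

**Lemma 2.3.** *Let $Y_0$ and $\omega$ be as above and $F=\kappa(Y_0^m)$. There is an $S_m$-equivariant homomorphism*
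$$\psi\colon\mathrm{CH}_0((Y_0)_F)\to H^0(\overline Y_0^{\,m},\Omega^2)$$
*which sends the point given by the $i$-th projection to $\omega_i$ and degenerate cycles to $0$. It sends effective cycles of degree $d$ to forms of rank at most $2d$.*

*Proof.* Put $T=\overline Y_0^{\,m}$. Given a class $c$, choose $\Gamma\in\mathrm{CH}^2(Y_0^m\times Y_0)$ with generic fibre $c$, extend scalars to $\bar\kappa$, and set $\psi(c)=\Gamma^*\omega$. Two choices of $\Gamma$ agree over a dense open subset of $T$, so they give the same form by (2.3). Equivariance follows from (2.3) as well. The graph of the $i$-th projection gives $\omega_i$.

Suppose that $c$ is degenerate and that $\Gamma$ is its closure. Over $\bar\kappa$, each component of $\Gamma$ lies in $T\times C$ for an integral curve $C\subset\overline Y_0$. Let $\widetilde C$ be the normalization of $C$. The component is either of the form $T\times\{\text{point}\}$ or meets the product of $T$ with the smooth locus of $C$. In both cases it is the push-forward of a cycle on $T\times\widetilde C$. Since $\omega$ pulls back to zero on $\widetilde C$, we get $\psi(c)=0$.

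Finally, let $c$ be effective of degree $d$. Over $\bar\kappa(T)$ it is the cycle of a finite subscheme of degree $d$, because the local ring of a surface at a closed point has quotients of every finite length. This subscheme defines a morphism
$$f\colon U\to\operatorname{Hilb}^d(\overline Y_0)$$
on a dense open subset $U\subset T$. If $\Xi$ is the class of the universal subscheme, then (2.3) gives $\psi(c)|_U=f^*(\Xi^*\omega)$. The Hilbert scheme is smooth of dimension $2d$ [Fo68], so this form has rank at most $2d$. ∎

*Proof of Proposition 2.1.* Remove all diagonals from $\mathcal Y^m$ and divide by the free action of $H$. The quotient $\mathcal U$ is smooth over $O$ and has function field $K$. Its local ring $O_K$ at the generic point of the special fibre is a discrete valuation ring with uniformizer $\pi$ and residue field $F^H$, where $F=\kappa(Y_0^m)$.

Apply Lemma 2.2 over $O_K$ and put
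$$\Theta(c)=\psi(\rho(c)_F).\tag{2.4}$$
The values are $H$-invariant, since $\rho(c)$ is defined over $F^H$. The map $\psi$ kills multiples of $2$ because $\kappa$ has characteristic $2$, and it kills the image of $j^*$ by $(*)$. Hence $\Theta$ factors through rational equivalence.

Each $P_I$ extends to a closed subscheme of $\mathcal Y\times_O\mathcal U$ which is finite étale over $\mathcal U$. So $\rho(P_I)_F$ is the sum of the points given by the projections indexed by $I$. This gives (1). Properties (2) and (3) follow from Lemma 2.2(1) and Lemma 2.3. ∎

## 3. Illustration: products of two del Pezzo surfaces

Our first example is a geometrically rational Fano fourfold. It also shows that (E) is not preserved under products.

Let $\mathcal E$ be the elliptic curve $y^2+y=x^3$ over $\mathbb Z_{(2)}$, with origin $o$ and generic fibre $E$. The divisors $2o$ and $o+(0,0)$ are inequivalent on both fibres. Their pencils therefore embed $\mathcal E$ in $\mathcal Q=\mathbb P^1\times\mathbb P^1$ as a smooth divisor $\Phi=0$ of bidegree $(2,2)$.

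Let $Q$ be the generic fibre of $\mathcal Q$, and for $a\ne0$ let $V_a$ be the double cover $az^2=\Phi$ of $Q$. Its anticanonical bundle is the pull-back of $\mathcal O(1,1)$. Thus $V_a$ is a del Pezzo surface of degree $4$ with a rational point, and it satisfies (E) by [CT20].

**Proposition 3.1.** *The fourfold $V_t\times V_2$ over $\mathbb Q(t)$ does not satisfy* (E).

*Proof.* Let $\ell_1,\ell_2$ be the rulings of $Q$. For a smooth projective variety $W$ over any extension of the ground field, the projective bundle formula shows that $\mathrm{CH}_1(Q\times W)$ is generated by $\{\text{point}\}\times\mathrm{CH}_1(W)$ and the subgroups $\ell_i\times\mathrm{CH}_0(W)$. The first of these restricts to zero on $E\times W$. So the image of restriction to $E\times W$ is generated by the classes
$$(\ell_i\cdot E)\times b,\qquad b\in\mathrm{CH}_0(W).\tag{3.1}$$
Here $\ell_i\cdot E$ is defined over the prime field. The same holds in characteristic $2$.

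Fix $n\ge2$. Apply Proposition 2.1 with
$$\pi=2,\qquad\mathcal B=\mathcal E\times\mathcal Q,\qquad\mathcal Y=\mathcal E\times\mathcal E,\qquad m=n,\qquad H=1 .$$
The special fibre of $\mathcal Y$ is an abelian surface, so it has a nonzero $2$-form. Condition $(*)$ follows from (3.1) with the factors exchanged. For $K=\mathbb Q((E\times E)^n)$ we obtain a homomorphism $\Theta$ on $\mathrm{CH}_0((E\times V_2)_K)$ and points $P_1,\dots,P_n\in(E\times E)(K)$ with $\Theta(P_i)=\omega_i$.

Now apply Lemma 2.2 over $K[t]_{(t)}$, with $\pi=t$, to the constant family $Q\times V_2$. This gives
$$\rho\colon Z_0((V_t\times V_2)_{K(t)})\to Z_0((E\times V_2)_K).$$
By Proposition 2.1(3), $\Theta$ kills the point $(o,o)$ and the classes (3.1) for $W=(V_2)_K$. It also kills multiples of $2$. Hence $\Theta\rho$ factors through rational equivalence. It sends effective cycles of degree $d$ to forms of rank at most $2d$.

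The cycle $P_1+\dots+P_n-(o,o)$ has degree $n-1$, while its image $\omega_1+\dots+\omega_n$ has rank $2n$. It is therefore not rationally equivalent to an effective cycle. ∎

## 4. Geometrically rational threefolds

To lower the dimension, and to treat (G) and (C), we replace the abelian surface by a K3 surface.

Let $\mathcal B\to\mathbb P^2_O$ be the $\mathbb P^1$-bundle completing the total space of $\mathcal O(3)$, with fibre coordinates $(w:y)$. Let $L$ be the line bundle of which $y$ is a section. For forms $g$ and $f$ in $x_0,x_1,x_2$ of degrees $3$ and $6$, put
$$\Phi=y^2+gyw-fw^2\in H^0(\mathcal B,L^2).$$
Its zero scheme $\mathcal Y$ misses $w=0$ and is the double plane $y^2+gy=f$.

We only use forms $g,f$ for which $Y_0$ is smooth. Then $\mathcal Y$ is smooth over $O$, and $Y_0$ is a K3 surface by Lemma A.1. Condition $(*)$ holds, since the Chow groups of a projective bundle over $\mathbb P^2$ do not change under field extensions.

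The twisted double cover $X$ has an affine open subset with equation
$$(y+g/2)^2-\pi z^2=f+g^2/4 .$$
Over $k(\sqrt\pi)$ this becomes $uv=f+g^2/4$. So $X$ is rational over that field.

A K3 surface has no nonzero regular $1$-form [RS76], and its $2$-forms are the multiples of one form $\omega$. The Künneth formula gives
$$H^0(\overline Y_0^{\,m},\Omega^2)=\bar\kappa\,\omega_1\oplus\dots\oplus\bar\kappa\,\omega_m.\tag{4.1}$$

**Proposition 4.1.** *Let $k$ and $\pi$ be as in Theorem A, and define $X$ by*
$$g=x_0x_1x_2,\qquad f=x_0^5x_1+x_1^5x_2+x_2^5x_0 .$$
*Let $H\subset S_m$ be a subgroup, $K=k(Y^m)^H$, and $I$ an orbit of $H$. Then the class of $P_I$ is not in the subgroup of $\mathrm{CH}_0(X_K)$ generated by closed points of degree less than $|I|$.*

*Proof.* The double plane is smooth over $\mathbb Z_{(2)}$ by Lemma A.1.

Assume first that we are in case (1) of Theorem A, and take $\Theta$ from Proposition 2.1. Let $P$ be a closed point of degree $d<|I|$. By (4.1) we can write $\Theta(P)=\sum a_i\omega_i$. The coefficients $a_i$ with $i\in I$ are all equal, by $H$-invariance. If they were nonzero, then (2.1) would give
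$$2|I|\le\operatorname{rank}\Theta(P)\le2d,$$
which is false. So these coefficients vanish on the whole subgroup in question. They equal $1$ for $P_I$.

In case (2), suppose that $P_I$ is rationally equivalent to a combination of points of smaller degree. Such a relation involves finitely many elements of $k_0$, so we may assume that $k_0$ is finitely generated. Choose a discrete valuation on $k_0$ with residue field $\kappa$ of characteristic $2$.

We have $K=K_0(\pi)$ with $K_0=k_0(Y^m)^H$. Lemma 2.2 over $K_0[\pi]_{(\pi)}$ gives a map $\rho\colon Z_0(X_K)\to Z_0(Y_{K_0})$. Extend the chosen valuation to $K_0$ as in the proof of Proposition 2.1, with residue field $F^H$ for $F=\kappa(Y_0^m)$. Let
$$\mathrm{sp}\colon\mathrm{CH}_0(Y_{K_0})\to\mathrm{CH}_0((Y_0)_{F^H})$$
be the specialization map [Fu98, §20.3]. It preserves degrees and effectivity and sends $P_I$ to its reduction.

Restrictions of $1$-cycle classes on $B_{K_0}$ are defined over $\mathbb Q$, so they specialize to degenerate cycles. Consequently $c\mapsto\psi((\mathrm{sp}\,\rho(c))_F)$ is a homomorphism on $\mathrm{CH}_0(X_K)$. It has $H$-invariant values and satisfies (1) and (2) of Proposition 2.1. The argument for case (1) now gives a contradiction. ∎

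*Proof of Theorem A.* Take $X$ as in Proposition 4.1. It has a $k$-point $o$, given by $x_1=x_2=y=z=0$. For $M\ge2$ put
$$K_M=k(Y^2\times Y^3\times\dots\times Y^M)^{S_2\times S_3\times\dots\times S_M},$$
and let $K$ be the union of this increasing sequence of fields. For each $n\ge2$, the orbit of size $n$ gives a closed point $P_n$ of degree $n$ over every $K_M$ with $M\ge n$, and hence over $K$.

A rational equivalence over $K$ between $P_n$ and a combination of closed points of smaller degree would descend to some $K_M$. This is excluded by Proposition 4.1. It follows that $P_n-o$, which has degree $n-1$, is not rationally equivalent to an effective cycle. ∎

*Proof of Theorem B.* Let the $38$ coefficients $a=(a_1,\dots,a_{38})$ of $g$ and $f$ be indeterminates. Take $O=\mathbb Z[a]_{(2)}$ and $\pi=2$, so that $k=\mathbb Q(a)$ and $\kappa=\mathbb F_2(a)$. The surface $Y_0$ is smooth by Lemma A.1.

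Let $n$ be odd and $K=k(Y^n)^{S_n}$. Then $X_K$ has a closed point of degree $n$. It also has a point over $K(\sqrt2)$, so it has a zero-cycle of degree $1$.

Let $P$ be a closed point of $X_K$ of odd degree $d$. By (2.4) and Lemma 2.2(1), we have $\Theta(P)=\psi(c)$ for a zero-cycle $c$ of odd degree $d'$. Let $\Gamma\in\mathrm{CH}^2(Y_0^n\times Y_0)$ have generic fibre $c$. Let $\Delta\colon Y_0\to Y_0^n$ be the small diagonal and put $\Gamma'=(\Delta\times1)^*\Gamma$.

Pull-back preserves the degree on fibres, so the generic fibre of $\Gamma'$ is a class of degree $d'$ on $Y_0$ over $\kappa(Y_0)$. By Lemma A.2 it has the form $\alpha\delta+\beta h^2$, where $\delta$ is the diagonal point and $h^2$ is a degenerate class of degree $2$. Thus $\alpha$ is odd. By (2.3) and Lemma 2.3 for $m=1$,
$$\Delta^*\Theta(P)=\Gamma'^*\omega=\alpha\omega\neq0 .$$
So $\Theta(P)$ is a nonzero $S_n$-invariant form. By (4.1) and (2.1) its rank is $2n$, and Proposition 2.1(2) gives $d\ge n$. ∎

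**Remark 4.2.** The projection $X\times\mathbb P^r\to X$ has a section and pushes a closed point of degree $d$ forward to an effective cycle of degree $d$. Both theorems therefore hold in every dimension at least $3$.

**Remark 4.3.** Since $X$ is rational over $k(\sqrt\pi)$, the degree-zero part of $\mathrm{CH}_0(X_K)$ is killed by $2$ for every $K/k$. The failure of boundedness is thus invisible with rational coefficients.

Our construction needs a discrete valuation on the ground field, so it does not decide the following.

**Question 4.4.** Does every smooth projective geometrically rational variety over $\mathbb R$ satisfy (E) over all extensions of $\mathbb R$?

## Appendix A. Data for the K3 surfaces

Here we verify the two facts about the double planes $y^2+gy=f$ used in Section 4. Throughout, the characteristic is $2$.

**Lemma A.1.** *The double plane is smooth for $g=x_0x_1x_2$ and $f=x_0^5x_1+x_1^5x_2+x_2^5x_0$, and hence also for generic $g$ and $f$. Every smooth double plane of this form, with $\deg g=3$ and $\deg f=6$, is a K3 surface.*

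*Proof.* Consider a singular point of the affine cone $y^2+gy+f=0$. The derivative in $y$ gives $x_0x_1x_2=0$. By cyclic symmetry we may assume $x_0=0$. The derivative in $x_2$ is then $x_1^5$, so $x_1=0$. The derivative in $x_0$ is now $x_2^5$, so $x_2=0$, and hence $y=0$. Thus the cone is smooth away from its vertex. Away from the vertex it is a $\mathbb G_m$-torsor over the double plane, which is therefore smooth. Smoothness is an open condition on $(g,f)$.

For any $g$ and $f$, the direct image of the structure sheaf on $\mathbb P^2$ is $\mathcal O\oplus\mathcal O(-3)$. Hence the surface is geometrically connected and has $H^1(\mathcal O)=0$. Adjunction in the total space of $\mathcal O(3)$ shows that its canonical bundle is trivial. ∎

The second fact is proved by the usual stratification of a universal family, as in work on the Franchetta property [FLV19].

**Lemma A.2.** *Let $Y_0$ be the generic double plane over $\kappa=\mathbb F_2(a)$ and $F=\kappa(Y_0)$. Then $\mathrm{CH}_0((Y_0)_F)$ is generated by the diagonal point $\delta$ and the class $h^2$, where $h$ is the pull-back of a line in $\mathbb P^2$.*

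*Proof.* Work over $\mathbb F_2$. Let $A$ be the affine space of pairs $(g,f)$, let $T$ be the total space of $\mathcal O(3)$, and let $\mathcal S\subset A\times T$ be the universal double plane. Its function field is $F$.

Two distinct geometric points of $T$ impose two independent affine-linear conditions on $(g,f)$. If their images in $\mathbb P^2$ differ, this is seen by varying $f$. If they are $(x,y)$ and $(x,y')$ with $y\ne y'$, it is seen by varying $g(x)$ and $f(x)$.

Hence the complement $W$ of the diagonal in $\mathcal S\times_A\mathcal S$ is an affine bundle over the complement of the diagonal in $T\times T$. Moreover, $T\times T$ is a vector bundle over $\mathbb P^2\times\mathbb P^2$. Pull-back to an open subset or to an affine bundle is surjective on Chow groups [Fu98, §§1.8 and 1.9]. So the Chow groups of $W$ are generated by monomials in the two hyperplane classes $h_1$ and $h_2$.

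The generic fibre of the first projection $W\to\mathcal S$ is $(Y_0)_F\setminus\{\delta\}$. Restriction to it is surjective on Chow groups, and it sends $h_1$ to $0$ and $h_2$ to $h$. Thus $\mathrm{CH}_0((Y_0)_F\setminus\{\delta\})$ is generated by $h^2$. The localization sequence gives the claim. ∎

## References

[CC79] J.-L. Colliot-Thélène and D. Coray. L'équivalence rationnelle sur les points fermés des surfaces rationnelles fibrées en coniques. *Compositio Math.* 39 (1979), 301–332.

[Co76] D. Coray. Algebraic points on cubic hypersurfaces. *Acta Arith.* 30 (1976), 267–296.

[CR11] A. Chatzistamatiou and K. Rülling. Higher direct images of the structure sheaf in positive characteristic. *Algebra Number Theory* 5 (2011), 693–775.

[CT20] J.-L. Colliot-Thélène. Zéro-cycles sur les surfaces de del Pezzo (Variations sur un thème de Daniel Coray). *Enseign. Math.* 66 (2020), 447–487.

[EW16] H. Esnault and O. Wittenberg. On the cycle class map for zero-cycles over local fields. *Ann. Sci. Éc. Norm. Supér.* 49 (2016), 483–520.

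[FLV19] L. Fu, R. Laterveer and C. Vial. The generalized Franchetta conjecture for some hyper-Kähler varieties. *J. Math. Pures Appl.* 130 (2019), 1–35.

[Fo68] J. Fogarty. Algebraic families on an algebraic surface. *Amer. J. Math.* 90 (1968), 511–521.

[Fu98] W. Fulton. *Intersection Theory*, 2nd edition. Springer, 1998.

[Ko95] J. Kollár. Nonrational hypersurfaces. *J. Amer. Math. Soc.* 8 (1995), 241–249.

[Mu69] D. Mumford. Rational equivalence of 0-cycles on surfaces. *J. Math. Kyoto Univ.* 9 (1969), 195–204.

[PS23] N. Pavic and S. Schreieder. The diagonal of quartic fivefolds. *Algebr. Geom.* 10 (2023), 754–778.

[RS76] A. N. Rudakov and I. R. Shafarevich. Inseparable morphisms of algebraic surfaces. *Izv. Akad. Nauk SSSR Ser. Mat.* 40 (1976), 1269–1307.

[To16] B. Totaro. Hypersurfaces that are not stably rational. *J. Amer. Math. Soc.* 29 (2016), 883–891.

[Vo25] C. Voisin. Unboundedness of zero-cycles on higher dimensional Fano manifolds. Preprint, 2025.
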